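\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{observation}[definition]{Observation}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\ostar}{\Oh^*}
\newcommand{\otilde}{\widetilde{\Oh}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lat}{\mathcal{L}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\up}{up}
\newcommand{\COCT}{\textsc{Connected Odd Cycle Transversal}}
\newcommand{\CHD}{\textsc{Connected $H$-Deletion}}
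\newcommand{\CLHD}{\textsc{Connected List $H$-Deletion}}
\newcommand{\ST}{\textsc{Steiner Tree}}
\newcommand{\CVC}{\textsc{Connected Vertex Cover}}

\title{Tight Algorithms for Connected Odd Cycle Transversal and Connected
$H$-Deletion Parameterized by Multi-clique-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Bojikian and Kratsch gave a randomized $\ostar(12^k)$ algorithm for
\COCT{} on graphs of clique-width $k$, and proved it optimal under SETH. We
obtain the same running time for multi-clique-width, which can be exponentially
smaller than clique-width. More generally, for every fixed graph $H$ we find a
smallest connected vertex set whose deletion leaves an $H$-colorable graph in
randomized time $\ostar((3\nu(H))^k)$, where $\nu(H)$ is the number of distinct
common neighborhoods in $H$. For every loopless core $H$ we prove that this base
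is optimal, already for linear clique-width. This determines the base for all
targets; for $q$-colorability it is $3\cdot 2^q$. The lower bound needs only the
primal pathwidth SETH, so it is unaffected by the recently announced refutation
of ETH and SETH. We also give deterministic algorithms. For \COCT{} they run in
time $\ostar(20^k)$ on linear expressions and $\ostar(24.71^k)$ in general.
\end{abstract}

\section{Introduction}

Many NP-hard problems can be solved in time $\ostar(c^k)$ on graphs that come
with a decomposition of width $k$. Starting with Lokshtanov, Marx and
Saurabh~\cite{LMS}, much work has gone into finding the best base $c$ for a given
problem and width measure, usually under the strong exponential time hypothesis
(SETH). For problems that ask for a connected solution, the Cut\&Count technique
of Cygan et al.~\cite{CNP} supplied the answer for treewidth.

For clique-width, Hegerfeld and Kratsch~\cite{HK23} obtained the first such
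bounds, among them the base $6$ for \CVC. Bojikian and Kratsch then obtained the
base $3$ for \ST~\cite{BKst} and the base $12$ for \COCT~\cite{BK}. The latter
problem asks for a small connected vertex set whose deletion leaves a bipartite
graph. All these algorithms are randomized.

We take up three limitations of the result of~\cite{BK}. The first is the
parameter. F\"urer's \emph{multi-clique-width}~\cite{F} lets a vertex carry
several labels. It is at most the clique-width and at most the treewidth plus
two, whereas clique-width can be exponential in either of these parameters. So
$12^{\mathrm{cw}}$ can be doubly exponential in the multi-clique-width. Chekan
and Kratsch~\cite{ChK} extended several tight algorithms to multi-clique-width,
including the one for \CVC. Their results do not cover \ST{} or \COCT.

The second limitation is the target. \CVC{} and \COCT{} are the cases $H=K_1$
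and $H=K_2$ of \CHD, in which the remaining graph must have a homomorphism to a
fixed graph $H$. To our knowledge, these are the only cores for which the base
has been determined.

The third is the hypothesis. A recent preprint~\cite{ETHfalse} announces a
refutation of ETH, and hence of SETH, which would make the lower bounds
of~\cite{HK23,BK} vacuous. A weaker assumption that still stands is Lampis's
\emph{primal pathwidth SETH} (pw-SETH)~\cite{L25}; see~\cite{LV} for a
discussion. The reduction of~\cite{BK} spends labels in proportion to the number
of variables of the formula, so it gives no bound under this assumption.

\subparagraph*{Our results.}
For a set $A\subseteq V(H)$, let $N(A)$ be the set of vertices adjacent to all of
$A$. Let $\nu(H)$ be the number of distinct sets $N(A)$. For example,
$\nu(K_q)=2^q$ and $\nu(C_5)=12$. Our algorithms also allow a list of permitted
colors at each vertex. We write $\otilde$ to hide factors polynomial in $k$ and
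in the logarithm of the input size.

\begin{theorem}\label{thm:upper}
Let $H$ be a fixed graph, possibly with loops. Given an instance of \CLHD{} with
budget $b$ and a multi-$k$-expression with $\ell$ operations, a Monte-Carlo
algorithm decides the instance in time
\[\otilde\big((3\nu(H))^k\cdot b\,\ell\big).\]
It rejects every no-instance, and accepts every yes-instance with probability at
least $1/2$. In particular, \COCT{} can be solved in time $\ostar(12^k)$ for
multi-clique-width $k$.
\end{theorem}

Every $k$-expression is a multi-$k$-expression, so this contains the main theorem
of~\cite{BK}. On expressions of the usual size $\Oh(k^2n)$, the running time for
\COCT{} is $\otilde(12^kn^2)$. If $H$ is a single vertex with a loop and the
terminals get empty lists, we obtain \ST{} in time $\ostar(3^k)$, which
extends~\cite{BKst} to multi-clique-width.

\begin{theorem}\label{thm:lower}
Let $H$ be a loopless core and let $\varepsilon>0$. Assuming pw-SETH, \CHD{}
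cannot be solved in time $\ostar((3\nu(H)-\varepsilon)^k)$, even if the input
includes a linear $k$-expression.
\end{theorem}

Without lists, the problem is trivial if $H$ has a loop, and it does not change
when $H$ is replaced by its core. The two theorems therefore cover every target.

\begin{corollary}
Assume pw-SETH, and let $H$ be a loopless graph with core $H^*$. The optimal base
for \CHD{} is $3\nu(H^*)$ for each of linear clique-width, clique-width and
multi-clique-width, when an expression is given. For connected deletion to a
$q$-colorable graph it is $3\cdot2^q$.
\end{corollary}

Randomness can be avoided at the price of a larger base. Let $\omega$ be any
constant larger than the exponent of matrix multiplication over $\mathbb{Q}$.

\begin{theorem}\label{thm:det}
For every fixed $H$, given a multi-$k$-expression, \CLHD{} can be solved
deterministically in time $\ostar\big(((1+2^\omega)\nu(H))^k\big)$. If the
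expression is linear, time $\ostar\big((5\nu(H))^k\big)$ suffices.
\end{theorem}

For \COCT{} the bases are $20$ in the linear case and less than $24.71$ in
general, using $\omega=2.372$~\cite{ADV}. The announced bound $9/4$ on the
exponent~\cite{MM} would lower the latter to $23.03$. We do not obtain a
deterministic algorithm with base $12$.

The algorithms rest on one observation. An expression defines a sparse
\emph{label graph} that records how labels are passed on. Connected sets of the
input graph correspond to connected sets of the label graph that obey two local
rules. Only one layer of $k$ vertices of the label graph matters at a time, so
methods designed for treewidth apply to it directly.

\subparagraph*{Further related work.}
The two local rules are a static form of the ``fix'' and ``forget'' actions of
Bojikian and Kratsch~\cite{BKst,BK}. The idea of randomizing over representations
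of a solution is also theirs. We combine it with Cut\&Count~\cite{CNP} and the
usual zeta transform on lattices~\cite{BHK}. Their later work~\cite{BKfvs} treats
\textsc{Feedback Vertex Set} and its connected variant on clique-width.

The first deterministic single-exponential algorithms for connectivity problems
on clique-width are due to Bergougnoux and Kant\'e~\cite{BeK}. Ours use the
determinant approach of Bodlaender et al.~\cite{BCKN}, written in the exterior
algebra as in~\cite{CJS}, and W{\l}odarczyk's fast multiplication~\cite{W}. For
\ST{}, Theorem~\ref{thm:det} gives the bases $5$ and $1+2^\omega$, which
\cite{BCKN} and~\cite{W} achieve for pathwidth and treewidth.

Without connectivity, the complexity on clique-width was studied by
Lampis~\cite{L20} for $q$-coloring, by Hegerfeld and Kratsch~\cite{HK22} for
deletion to a $q$-colorable graph, and by Ganian et al.~\cite{GHK} for
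homomorphisms. Our use of common neighborhoods as states follows~\cite{GHK}. Our
reduction joins gadgets by bicliques carrying triangularly ordered states, as
in~\cite{HK23,BK}. It replaces the repetition of the whole formula by code words
of equal weight, a device familiar from, e.g.,~\cite{CDL}.

\subparagraph*{Structure of this work.}
Section~\ref{sec:pre} fixes notation. Section~\ref{sec:conn} introduces the label
graph and two algebras that detect connectivity. Section~\ref{sec:algo} describes
the dynamic program and bounds its running time, and Section~\ref{sec:rep} proves
it correct. Section~\ref{sec:lb} contains the lower bound, and
Section~\ref{sec:end} lists open problems.

\section{Preliminaries}\label{sec:pre}

\subparagraph*{Graphs, colorings and connected deletion.}
We write $[k]=\{1,\dots,k\}$. The input graph $G=(V,E)$ is simple and has $n$
vertices. The target $H$ is a fixed non-empty graph, and its vertices are called
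\emph{colors}. An \emph{$H$-coloring} is a map to $V(H)$ that sends adjacent
vertices to adjacent colors.

\begin{center}
\fbox{\parbox{.88\textwidth}{\CLHD\\[2pt]
\textbf{Input:} A graph $G$, lists $L(v)\subseteq V(H)$ for $v\in V$, and a
budget $b\in[n]$.\\
\textbf{Question:} Is there a set $S\subseteq V$ with $|S|\le b$ such that $G[S]$
is connected and $G-S$ has an $H$-coloring $\varphi$ with $\varphi(v)\in L(v)$
for all $v\notin S$?}}
\end{center}
In \CHD{} all lists equal $V(H)$. We count the empty set as connected; the other
convention is handled in Section~\ref{sec:final}.

Let $\Lat=\{N(A):A\subseteq V(H)\}$ and $\nu=\nu(H)=|\Lat|$, where
$N(\emptyset)=V(H)$. We write $N(h)$ for $N(\{h\})$. We have
$N(A\cup A')=N(A)\cap N(A')$, so $\Lat$ is closed under intersection. The map $N$
reverses inclusions, and $A\subseteq N(N(A))$. Hence $N(N(A))=A$ for $A\in\Lat$.

\begin{observation}\label{obs:complete}
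For $A,A'\subseteq V(H)$, every color of $A$ is adjacent to every color of $A'$
if and only if $N(N(A'))\subseteq N(A)$. Indeed, the first condition says
$A'\subseteq N(A)$, and $N(N(A'))$ is the smallest member of $\Lat$ containing
$A'$.
\end{observation}

A graph is a \emph{core} if all its endomorphisms are automorphisms. Every graph
is homomorphically equivalent to a core, which is unique up to
isomorphism~\cite{HN}.

\begin{observation}\label{obs:core}
In a loopless core, $N(h)\subseteq N(h')$ implies $h=h'$. Otherwise, sending $h$
to $h'$ and fixing all other colors would be a non-injective endomorphism.
\end{observation}

\subparagraph*{Expressions.}
A \emph{multi-$k$-expression} builds a graph whose vertices carry subsets of
$[k]$ as labels. It has four operations.
\begin{itemize}
\item \emph{Introduce} creates one vertex with a given set of labels.
\item \emph{Union} takes the disjoint union of two labeled graphs.
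\item \emph{Join} $\eta_{i,j}$, for $i\ne j$, makes all vertices with label $i$
adjacent to all vertices with label $j$. It requires that no vertex has both
labels.
\item \emph{Relabel} $\rho_{i\to J}$ replaces the label $i$ by the set
$J\subseteq[k]$ wherever it occurs.
\end{itemize}
It is a \emph{$k$-expression}~\cite{CO} if all introduced label sets and all sets
$J$ are singletons. It is \emph{linear} if the second operand of each union is an
introduce operation. The least $k$ for which an expression of the respective kind
exists is the multi-clique-width, the clique-width, or its linear variant.

Call an expression \emph{simple} if vertices are introduced with exactly one
label and every relabel operation is either a \emph{copy} $\rho_{i\to\{i,j\}}$
with $j\ne i$, or an \emph{erasure} $\rho_{i\to\emptyset}$.

\begin{lemma}\label{lem:simple}
A multi-$k$-expression with $\ell$ operations can be turned into a simple
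multi-$(k+1)$-expression of the same graph with $\Oh(k\ell)$ operations, in time
$\otilde(\ell)$. Linearity is preserved.
\end{lemma}
\begin{proof}
Introduce a vertex with label set $J$ using the single label $k+1$, and then
apply $\rho_{k+1\to J}$. If the vertex is the second operand of a union, apply
$\rho_{k+1\to J}$ just after that union. Next, replace each $\rho_{i\to J}$ by
copies from $i$ to all $j\in J\setminus\{i\}$, followed by an erasure of $i$ if
$i\notin J$.
\end{proof}

\subparagraph*{Conventions.}
The extra label costs only a constant factor. In
Sections~\ref{sec:conn}--\ref{sec:rep} we therefore fix a simple
multi-$k$-expression of $G$. A \emph{node} is a node of its syntax tree, and
$\hat x$ is the root. For a node $x$, let $G_x$ be the labeled graph built at $x$
and $V_x$ its vertex set. Join, copy and erasure nodes are called \emph{unary}.
The notation $\ostar$ hides factors polynomial in the input size. All hidden
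constants may depend on $H$.

\section{Connectivity in the label graph}\label{sec:conn}

\subsection{Admissible sets}

\begin{definition}
A \emph{slot} is a pair $(x,i)$ of a node $x$ and a label $i\in[k]$. The vertices
of the \emph{label graph} $\Gamma$ are the vertices of $G$ and all slots. It has
the following directed \emph{arcs}:
\begin{itemize}
\item $v\to(x,i)$, if $x$ introduces $v$ with label $i$;
\item $(x',i)\to(x,i)$, if $x'$ is a child of $x$ and $x$ does not erase $i$;
\item $(x',i)\to(x,j)$, if $x'$ is the child of $x$ and $x$ copies $i$ to $j$.
\end{itemize}
In addition, a join node $x$ with operation $\eta_{i,j}$ and child $x'$
contributes an undirected edge between $(x',i)$ and $(x',j)$, called the
\emph{link of $x$}. The \emph{edges} of $\Gamma$ are its arcs and links.
Connectivity in $\Gamma$ ignores directions, and a \emph{directed path} uses arcs
only.
\end{definition}

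The arcs form no directed cycle. A vertex $v$ has label $i$ in $G_x$ exactly if
there is a directed path from $v$ to $(x,i)$. Thus $uv\in E$ exactly if $u$ and
$v$ have directed paths to the two ends of some link.

\begin{definition}\label{def:adm}
A set $W\subseteq V(\Gamma)$ is \emph{admissible} if every slot $a\in W$
satisfies both of the following rules:
\begin{enumerate}
\item[(A1)] some arc leads from a member of $W$ to $a$;
\item[(A2)] some arc leads from $a$ to a member of $W$, or a link joins $a$ to a
member of $W$.
\end{enumerate}
\end{definition}

By (A1), every non-empty admissible set meets $V$.

\begin{lemma}\label{lem:adm}
Let $\emptyset\ne S\subseteq V$. Then $G[S]$ is connected if and only if there is
an admissible set $W$ such that $W\cap V=S$ and $\Gamma[W]$ is connected.
\end{lemma}
\begin{proof}
Suppose that such a set $W$ exists. For $a\in W$, let $S(a)$ consist of the
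vertices of $S$ that have a directed path to $a$ inside $W$. In particular,
$S(v)=\{v\}$ for $v\in S$. By (A1), no set $S(a)$ is empty.

If $aa'$ is a link inside $W$, then $S(a)$ and $S(a')$ are completely adjacent in
$G$. Their union thus lies in one component of $G[S]$. From any slot $a\in W$,
rule (A2) lets us follow arcs inside $W$ to an end $a^*$ of such a link, and
$S(a)\subseteq S(a^*)$. Hence, for each $a\in W$, the set $S(a)$ lies in a single
component $C(a)$ of $G[S]$. We have just seen that $C(a)=C(a')$ for each link
$aa'$ inside $W$. The same holds for an arc $a\to a'$ inside $W$, because
$S(a)\subseteq S(a')$. Since $\Gamma[W]$ is connected, $C$ is constant on $W$. As
$v\in C(v)$ for all $v\in S$, the graph $G[S]$ is connected.

Conversely, let $G[S]$ be connected. Call a link \emph{live} if both its ends are
reached from $S$ by directed paths. Let $W$ consist of $S$ and of all slots on
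directed paths from $S$ to an end of a live link. These paths and the live links
witness (A1) and (A2). Every slot of $W$ is connected to $S$ inside $W$. For an
edge $uv$ of $G[S]$, a link that creates $uv$ is live, so $u$ and $v$ are
connected inside $W$. Hence $\Gamma[W]$ is connected.
\end{proof}

\subsection{Two algebras for connectivity}

Let $R$ be a commutative ring. We describe two ways of assigning a commutative
$R$-algebra $\A(Y)$ to each set $Y\subseteq V(\Gamma)$, such that
$\A(\emptyset)=R$ and $\A(Y)\subseteq\A(Y')$ for $Y\subseteq Y'$. Each comes with
\emph{edge elements} $e_{aa'}\in\A(\{a,a'\})$, \emph{markers} $u_a\in\A(\{a\})$,
and linear maps $\int_a\colon\A(Y)\to\A(Y\setminus\{a\})$ for $a\in Y$.

\begin{definition}
In the \emph{cut algebra}, $R$ has characteristic two, and $\A(Y)$ consists of
all functions $\{0,1\}^Y\to R$ with pointwise operations. The inclusions add
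coordinates on which a function does not depend. The element $e_{aa'}$ indicates
that coordinates $a$ and $a'$ agree, and $u_a$ indicates that coordinate $a$ is
$0$. The map $\int_a$ sums over the two values of coordinate $a$.
\end{definition}

\begin{definition}
In the \emph{tree algebra}, $\A(Y)$ is the even part of the exterior algebra over
$R$ with generators $\theta_a,\bar\theta_a$ for $a\in Y$. The generators
anticommute and square to zero, so the even part is commutative. We put
\[
e_{aa'}=1+(\theta_a-\theta_{a'})(\bar\theta_a-\bar\theta_{a'}),
\qquad u_a=\theta_a\bar\theta_a .
\]
Each $f\in\A(Y)$ can be written uniquely as
$f_0+\theta_af_1+\bar\theta_af_2+\theta_a\bar\theta_af_3$, where no $f_i$
involves $\theta_a$ or $\bar\theta_a$. We set $\int_af=f_3$.
\end{definition}

In both algebras the maps $\int_a$ commute with each other. We write $\int_I$ for
their composition over $a\in I$. Directly from the definitions,
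\begin{equation}\label{eq:pull}
\int_I(fg)=\Big(\int_I f\Big)g
\qquad\text{whenever $g\in\A(Y)$ and $Y\cap I=\emptyset$.}
\end{equation}
An element of $\A(Y)$ is stored as at most $\delta^{|Y|}$ elements of $R$, where
$\delta=2$ for the cut algebra and $\delta=4$ for the tree algebra. For
$Z\subseteq W\subseteq V(\Gamma)$, define
\[
\val(W,Z)=\int_W\ \prod_{aa'\in E(\Gamma[W])}e_{aa'}\ \prod_{v\in Z}u_v\ \in R .
\]
The next lemma restates the identities behind Cut\&Count~\cite{CNP} and the
determinant approach~\cite{BCKN}.

\begin{lemma}\label{lem:val}
Let $|Z|\le1$. If $W=\emptyset$, or if $|Z|=1$ and $\Gamma[W]$ is connected, then
$\val(W,Z)$ is $1$ in the cut algebra and a positive integer in the tree algebra.
In all other cases it is $0$ in both algebras.
\end{lemma}
\begin{proof}
The case $W=\emptyset$ is clear, so let $p=|W|\ge1$. In the cut algebra,
$\val(W,Z)$ counts the maps $W\to\{0,1\}$ that are constant on components and
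vanish on $Z$. This number is $2^c$, where $c$ is the number of components that
avoid $Z$. The claim follows since $2=0$ in $R$.

In the tree algebra, $\int_W$ extracts the coefficient of
$\prod_{a\in W}\theta_a\bar\theta_a$. Expand the product of the edge elements
into one term for each set $D$ of edges. A term can contribute only if
$|D|+|Z|=p$. It then has the form $\prod_{j=1}^p\alpha_j\bar\alpha_j$, with
$\alpha_j=\sum_aM_{ja}\theta_a$ and $\bar\alpha_j=\sum_aM_{ja}\bar\theta_a$. Here
the rows of the integer matrix $M$ are the signed incidence vectors of $D$ and
the unit vector of the member of $Z$, if there is one. Moving all barred factors
to the right produces the same sign in this product as in
$\prod_a\theta_a\bar\theta_a$. So the term contributes $\det(M)^2$.

The rational kernel of $M$ consists of the vectors that are constant on the
components of $(W,D)$ and vanish on $Z$. Hence $\det(M)\ne0$ exactly if $|Z|=1$
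and $D$ is a spanning tree of $\Gamma[W]$.
\end{proof}

\section{The Algorithm}\label{sec:algo}

The randomized and the deterministic algorithm run the same dynamic program, over
the cut algebra and the tree algebra respectively.

\subsection{Indices of the algorithm}

Let $\mathbb K$ be a finite field of characteristic two for the cut algebra, and
let $\mathbb K=\mathbb Z$ for the tree algebra. We work over
\[R=\mathbb K[z,y]/(z^{b+1},y^2).\]
The variable $z$ counts deleted vertices and $y$ counts markers. We use
\emph{weights} in $\mathbb K$, to be chosen later: $w_a$ for each
$a\in V(\Gamma)$, $w'_v$ for each $v\in V$, and $w_{v,h}$ for each $v\in V$ and
$h\in L(v)$.

For a node $x$ and a set $X\subseteq[k]$, write $X_x=\{(x,i):i\in X\}$ and
$w(X_x)=\prod_{a\in X_x}w_a$. An \emph{index} is a pair $(X,F)$ with
$X\subseteq[k]$ and $F\in\Lat^k$. The table $T_x$ holds an entry
$T_x[X,F]\in\A(X_x)$ for each index. Informally, $X_x$ is the set of chosen slots
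of $x$, and $F(i)$ is the set of colors still available to a future neighbor of
label $i$. A table consists of at most
\begin{equation}\label{eq:size}
\nu^k\sum_{X\subseteq[k]}\delta^{|X|}=\big((1+\delta)\nu\big)^k
\end{equation}
elements of $R$.

\subsection{Description of the Algorithm}

The tables are computed bottom-up as follows.

\subparagraph*{Introduce node.}
Let $x$ introduce $v$ with label $i$. Let $F_\top$ assign $V(H)$ to every label,
and let $F_h$ agree with $F_\top$ except that $F_h(i)=N(h)$. Put
$f=zw_v(1+yw'_vu_v)$. Starting from the zero table, we add
\begin{itemize}
\item $w_{v,h}$ to $T_x[\emptyset,F_h]$, for each $h\in L(v)$;
\item $\int_vf$ to $T_x[\emptyset,F_\top]$;
\item $w_{(x,i)}\int_vf\,e_{v,(x,i)}$ to $T_x[\{i\},F_\top]$.
\end{itemize}

\subparagraph*{Unary node.}
Let $x'$ be the child of $x$. For $X',X\subseteq[k]$, let $E_x(X',X)$ consist of
the arcs from $X'_{x'}$ to $X_x$, together with the link of $x$ if it exists and
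has both ends in $X'_{x'}$. Call $(X',X)$ \emph{legal} if every slot of
$X'_{x'}\cup X_x$ is incident with an edge of $E_x(X',X)$.

For $F'\in\Lat^k$, define $\up_x(F')$ as follows. If $x$ copies $i$ to $j$,
replace $F'(j)$ by $F'(j)\cap F'(i)$. If $x$ erases $i$, replace $F'(i)$ by
$V(H)$. If $x$ is the join $\eta_{i,j}$, then $\up_x(F')=F'$ when
$N(F'(j))\subseteq F'(i)$, and $\up_x(F')$ is undefined otherwise. We set
\begin{equation}\label{eq:unary}
T_x[X,F]=w(X_x)\sum_{\substack{(X',X)\text{ legal}\\ \up_x(F')=F}}\
\int_{X'_{x'}}T_{x'}[X',F']\prod_{aa'\in E_x(X',X)}e_{aa'} .
\end{equation}

\subparagraph*{Union node.}
Let $x_1,x_2$ be the children of $x$. For $c\in\{1,2\}$, first compute
\[
P_c[X,F]=\int_{X_{x_c}}T_{x_c}[X,F]\prod_{i\in X}e_{(x_c,i),(x,i)}\ \in\A(X_x).
\]
Then, with intersections taken label by label, set
\begin{equation}\label{eq:union}
T_x[X,F]=w(X_x)\sum_{\substack{X_1\cup X_2=X\\F_1\cap F_2=F}}
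P_1[X_1,F_1]\cdot P_2[X_2,F_2].
\end{equation}

The algorithm computes $\Phi=\sum_FT_{\hat x}[\emptyset,F]\in R$ and accepts if
$\Phi\ne0$. We now bound its running time. A \emph{step} is an addition,
subtraction or multiplication in $R$, together with the index computations it
needs.

\begin{lemma}\label{lem:time}
The table of an introduce node or a unary node can be computed in
$k^{\Oh(1)}((1+\delta)\nu)^k$ steps. So can the table of a union node whose
second child is an introduce node. Any other union node needs the same number of
steps plus one multiplication in $\A(X_x)$ for each index $(X,F)$.
\end{lemma}
\begin{proof}
The following operations on $\A(Y)$ take $\Oh(\delta^{|Y|})$ steps: addition,
inclusion from a subalgebra $\A(Y')$, a map $\int_a$, and multiplication by an
element that involves at most two vertices. The claim for introduce nodes is
clear.

Consider a unary node. Its operation mentions at most two labels. For any other
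label $l$, the only edge that can meet $(x',l)$ or $(x,l)$ in $E_x(X',X)$ is the
arc between them. So legality forces $l\in X'\Leftrightarrow l\in X$, and each
$X'$ belongs to at most four legal pairs. We go through all $(X',F')$ and these
choices of $X$. For each unmentioned $l\in X'$ in turn, we multiply by
$e_{(x',l),(x,l)}$ and at once apply $\int_{(x',l)}$, as permitted
by~\eqref{eq:pull}. Then we multiply by the at most three remaining edge elements
and apply the remaining maps $\int_a$. No intermediate element involves more than
$|X'|+2$ slots, so the bound follows from~\eqref{eq:size}.

At a union node, $P_1$ and $P_2$ are computed in the same way. If $x_2$ is an
introduce node, then $P_2$ has a constant number of non-zero entries, each
involving at most one slot. We then evaluate~\eqref{eq:union} directly.
Otherwise, let $P[X,F]$ be the sum in~\eqref{eq:union}, and for any table $Q$ put
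\[
\widehat Q[X,F]=\sum_{X'\subseteq X}\ \sum_{F'\supseteq F}Q[X',F']\ \in\A(X_x),
\]
where $F'\supseteq F$ is meant label by label. We have $X_1\cup X_2\subseteq X$
exactly if both sets lie in $X$. Likewise, $F_1\cap F_2\supseteq F$ exactly if
both contain $F$. Therefore
$\widehat P[X,F]=\widehat{P_1}[X,F]\cdot\widehat{P_2}[X,F]$.

The transform is a composition of $2k$ rounds, each summing along one coordinate
of $X$ or of $F$. A round uses at most $\max\{2,\nu\}$ additions in $\A(X_x)$ per
index. It is unitriangular, so it can be undone at the same cost by subtracting
along a linear extension of the order. By~\eqref{eq:size}, the transforms and the
inverse transform stay within the stated bound.
\end{proof}

In the cut algebra, a multiplication in $\A(Y)$ takes $2^{|Y|}$ steps. For the
tree algebra we use a result of W{\l}odarczyk, whose short proof we include.

\begin{lemma}[\cite{W}]\label{lem:cliff}
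Two elements of the exterior algebra over $\mathbb Z$ with $2m$ generators, with
$\beta$-bit coefficients, can be multiplied in time
$2^{\omega m}(m+\beta)^{\Oh(1)}$.
\end{lemma}
\begin{proof}
Let $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and
$D=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. For $j\in[m]$,
define
\[
\gamma_{2j-1}=D^{\otimes(j-1)}\otimes J\otimes I^{\otimes(m-j)},\qquad
\gamma_{2j}=D^{\otimes(j-1)}\otimes JD\otimes I^{\otimes(m-j)} .
\]
These matrices anticommute and square to $\pm I$. Their ordered products
$\gamma_A$, for $A\subseteq[2m]$, satisfy
$\gamma_A\gamma_B=\pm\gamma_{A\triangle B}$. For disjoint $A$ and $B$, the sign
is that of the exterior product.

Up to sign, the $\gamma_A$ are the $4^m$ Kronecker products of $I,J,D,JD$. So
they form a basis of the rational $2^m\times2^m$ matrices. We can convert to and
from this basis one Kronecker factor at a time, with $4^mm^{\Oh(1)}$ operations.

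If the two factors are homogeneous of degrees $p$ and $p'$, multiply the
corresponding matrices and keep the coefficients of the $\gamma_C$ with
$|C|=p+p'$. This keeps exactly the terms with $A\cap B=\emptyset$. In general,
sum over the $\Oh(m^2)$ pairs of degrees. Fast matrix multiplication has
recursion depth $\Oh(m)$ and uses fixed rational constants, so all numbers have
$\Oh(m+\beta)$ bits.
\end{proof}

\section{Solution representation}\label{sec:rep}

\subsection{Configurations}

\begin{definition}
A \emph{configuration} is a triple $(W,\varphi,Z)$, where $W$ is admissible,
$\varphi$ is an $H$-coloring of $G-(W\cap V)$ that respects the lists, and
$Z\subseteq W\cap V$. Its \emph{weight} is
\[
\wt(W,\varphi,Z)=z^{|W\cap V|}\,y^{|Z|}\prod_{a\in W}w_a\prod_{v\in Z}w'_v
\prod_{v\in\operatorname{dom}\varphi}w_{v,\varphi(v)} .
\]
It is \emph{good} if $|W\cap V|\le b$ and, in addition, either $W=\emptyset$, or
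$|Z|=1$ and $\Gamma[W]$ is connected.
\end{definition}

\begin{observation}\label{obs:good}
By Lemma~\ref{lem:adm}, a good configuration exists if and only if the input is a
yes-instance.
\end{observation}

For a node $x$, let $\Gamma_x$ consist of $V_x$, the slots of all nodes in the
subtree of $x$, the arcs among these, and the links of the join nodes in that
subtree. The link of the parent of $x$, if any, is not part of $\Gamma_x$.

\begin{definition}
A \emph{partial configuration} at $x$ is defined like a configuration, with $G_x$
and $\Gamma_x$ in place of $G$ and $\Gamma$, except that the slots of $x$ itself
need not satisfy (A2). Its weight is given by the same formula. Its \emph{index}
is $(X,F)$, where $X=\{i:(x,i)\in W\}$ and
\[
F(i)=N\big(\{\varphi(v):v\in V_x\setminus W\text{ has label $i$ in }G_x\}\big).
\]
Its \emph{value} is
\[
\int_{W\setminus X_x}\ \prod_{aa'\in E(\Gamma_x[W])}e_{aa'}\ \prod_{v\in Z}u_v\
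\in\A(X_x).
\]
\end{definition}

\subsection{The Algorithm counts configurations}

\begin{lemma}\label{lem:inv}
The entry $T_x[X,F]$ is the sum of weight times value over all partial
configurations at $x$ with index $(X,F)$.
\end{lemma}
\begin{proof}
We use induction over the syntax tree.

Let $x$ introduce $v$ with label $i$. By (A1), the set $W$ is $\emptyset$,
$\{v\}$ or $\{v,(x,i)\}$. In the first case $\varphi(v)$ is any color of $L(v)$.
In the other two cases $Z$ is $\emptyset$ or $\{v\}$. These are the three kinds
of terms added by the algorithm.

Let $x$ be unary with child $x'$. Every partial configuration at $x$ restricts to
one at $x'$. Conversely, take a partial configuration at $x'$ with index
$(X',F')$, and add a set $X_x$ of slots to $W$. The new requirements on $W$ are
(A1) for $X_x$ and (A2) for $X'_{x'}$. Together they say that $(X',X)$ is legal.
There is a new requirement on $\varphi$ only if $x$ is a join $\eta_{i,j}$: each
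color used on label $i$ must be adjacent to each color used on label $j$. By
Observation~\ref{obs:complete}, this says that $\up_x(F')$ is defined.

When these requirements hold, the new index is $(X,\up_x(F'))$, because
$N(A\cup A')=N(A)\cap N(A')$. The weight gains the factor $w(X_x)$. The new edges
are those of $E_x(X',X)$, and they meet only slots of $x'$ and $x$.
By~\eqref{eq:pull}, the new value arises from the old one by multiplying with
their edge elements and applying $\int_{X'_{x'}}$. Summing
gives~\eqref{eq:unary}.

Let $x$ be a union node. A partial configuration at $x$ consists of partial
configurations at $x_1$ and $x_2$, with indices $(X_1,F_1)$ and $(X_2,F_2)$, and
a set $X_x$. Rule (A1) at $x$ says $X\subseteq X_1\cup X_2$. Rule (A2) at the
children says $X_1\cup X_2\subseteq X$. There is no further requirement, and
$F=F_1\cap F_2$. The weight is the product of the two weights and $w(X_x)$. The
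edge elements and markers split into one product for each child, including its
arcs into $X_x$. These two products share only slots of $x$.
By~\eqref{eq:pull}, summing gives~\eqref{eq:union}.
\end{proof}

\begin{corollary}\label{cor:phi}
We have $\Phi=\sum\wt(W,\varphi,Z)\val(W,Z)$, where the sum ranges over all good
configurations.
\end{corollary}
\begin{proof}
No slot of $\hat x$ can satisfy (A2). So the configurations are exactly the
partial configurations at $\hat x$ with $X=\emptyset$, and their value is
$\val(W,Z)$. If $|W\cap V|>b$ or $|Z|\ge2$, the weight vanishes in $R$. The value
of any other configuration that is not good vanishes by Lemma~\ref{lem:val}.
\end{proof}

\subsection{Correctness of the algorithm}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Apply Lemma~\ref{lem:simple} and use the cut algebra. Let
$\Delta=|V(\Gamma)|+1=\Oh(k^2\ell)$. Take a field $\mathbb K$ of characteristic
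two with $2\Delta\le|\mathbb K|<4\Delta$; exhaustive search finds a defining
polynomial in time $\otilde(\Delta)$. Choose all weights independently and
uniformly from $\mathbb K$.

By Corollary~\ref{cor:phi} and Lemma~\ref{lem:val}, $\Phi$ is the sum of the
weights of the good configurations. For a no-instance it is zero, by
Observation~\ref{obs:good}. Now regard the weights as indeterminates. Distinct
configurations have distinct monomials, each of degree at most $\Delta$ in these
indeterminates. So for a yes-instance, some coefficient of $\Phi$ with respect to
$z$ and $y$ is a non-zero polynomial of degree at most $\Delta$. By the
Schwartz--Zippel lemma~\cite{Sch}, it vanishes at a random point with probability
at most $\Delta/|\mathbb K|\le1/2$.

By Lemma~\ref{lem:time} and~\eqref{eq:size}, each of the $\Oh(k\ell)$ nodes takes
$k^{\Oh(1)}(3\nu)^k$ steps. With fast polynomial multiplication~\cite{CK}, a step
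takes time $\otilde(b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Use the tree algebra and set all weights to $1$. By Corollary~\ref{cor:phi} and
Lemma~\ref{lem:val}, each good configuration adds a positive integer to one
coefficient of $\Phi$, and nothing else contributes. So $\Phi\ne0$ exactly for
yes-instances.

The logarithm of the number of partial configurations is polynomial in the input
size. Each value is a sum of at most $5^{|E(\Gamma)|}$ signed monomials. By
Lemma~\ref{lem:inv}, the table entries have polynomial bit length, and hence so
do the intermediate results.

For a linear expression, Lemma~\ref{lem:time} gives time $\ostar((5\nu)^k)$. In
general we also need one multiplication in $\A(X_x)$ per index at each union
node. Expanding in $z$ and $y$ reduces it to $\Oh(b^2)$ applications of
Lemma~\ref{lem:cliff} with $m=|X|$. Since $\omega\ge2$, the total time is
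\[
\ostar\Big(\nu^k\sum_{X\subseteq[k]}2^{\omega|X|}\Big)
=\ostar\Big(\big((1+2^\omega)\nu\big)^k\Big).\qedhere
\]
\end{proof}

In both algorithms, one can insist on a non-empty solution by testing only the
coefficient of $y^1$ in $\Phi$.

\section{Lower bound}\label{sec:lb}

The \emph{primal graph} of a CNF formula has the variables as vertices, and two
of them are adjacent if they occur in a common clause.

\begin{conjecture}[pw-SETH~\cite{L25}]
For every $\varepsilon>0$, no algorithm decides $3$-SAT in time
$\ostar((2-\varepsilon)^p)$, given a path decomposition of the primal graph of
width $p$.
\end{conjecture}

We take the conjecture to include bounded-error randomized algorithms. Our
reduction is deterministic, so the deterministic version suffices to exclude
deterministic algorithms. Refuting the conjecture would in particular improve the
base $2$ for CNF-SAT with clauses of unbounded length. Indeed, splitting the
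clauses of an $n$-variable formula gives a $3$-CNF formula of pathwidth
$n+\Oh(1)$.

Throughout this section, $H$ is a loopless core with $q$ vertices, $h_0$ is a
fixed color, and $B=3\nu(H)$. We are given a $3$-CNF formula $\psi$ without empty
clauses, and a path decomposition of its primal graph of width $p$.

\subsection{Construction of the graph}

\subparagraph*{States.}
A \emph{port} will be an independent set of $q+2$ vertices, and is either an
\emph{exit} or an \emph{entry} port. Each port vertex will take a \emph{role}. A
role is a color, or $\sC$ (deleted and connected within its own gadget), or $\sD$
(deleted and not connected within its own gadget).

A \emph{state} is a pair $(A,\sigma)\in\Lat\times\{0,1,2\}$, so there are $B$
states. Its \emph{rank} is $\rk(A,\sigma)=3|A|+\sigma\le3q+2$. In state
$(A,\sigma)$, an exit port uses exactly the colors $A$, and an entry port uses
exactly the colors $N(A)$. The set of other roles used by the port is its
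\emph{type}, given by the following table.
\[
\begin{array}{ll|ccc}
 & & \sigma=0 & \sigma=1 & \sigma=2\\ \hline
A\ne\emptyset & \text{exit}  & \{\sC,\sD\} & \{\sD\}     & \emptyset\\
              & \text{entry} & \{\sD\}     & \{\sC,\sD\} & \{\sC\}\\ \hline
A=\emptyset   & \text{exit}  & \{\sC\}     & \{\sC,\sD\} & \{\sD\}\\
              & \text{entry} & \emptyset   & \{\sD\}     & \{\sC,\sD\}
\end{array}
\]
Since $N(\emptyset)=V(H)$, a port always uses between $1$ and $q+2$ roles. For
each state and each kind of port, we fix a surjection from the port onto these
roles.

An exit state $(A,\sigma)$ \emph{matches} an entry state $(A',\sigma')$ if
\begin{enumerate}
\item[(M1)] every color of $A$ is adjacent to every color of $N(A')$, and
\item[(M2)] if one of the two types contains $\sD$, then both types are non-empty
and one of them contains $\sC$.
\end{enumerate}

\begin{lemma}\label{lem:tri}
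Every state matches itself. If $s$ matches $s'$ and $s\ne s'$, then
$\rk(s)<\rk(s')$.
\end{lemma}
\begin{proof}
The first claim can be read off the table. For the second, let $s=(A,\sigma)$ and
$s'=(A',\sigma')$. By (M1), $A\subseteq N(N(A'))=A'$. If the inclusion is strict,
then $\rk(s)\le3|A|+2<\rk(s')$. If $A=A'$ and $\sigma>\sigma'$, the exit and
entry types form one of the pairs
\[
(\{\sD\},\{\sD\}),\quad(\emptyset,\{\sD\}),\quad(\emptyset,\{\sC,\sD\}),\quad
(\{\sC,\sD\},\emptyset),\quad(\{\sD\},\emptyset).
\]
Each of them violates (M2). Hence $\sigma<\sigma'$.
\end{proof}

Let $r$ be a large constant, to be fixed later. Among the $B^r$ sequences of $r$
states, choose a largest set $\mathcal C$ whose members all have the same sum of
ranks. Put $t=\lfloor\log_2|\mathcal C|\rfloor$. Then
\begin{equation}\label{eq:t}
t\ge r\log_2B-\log_2\big((3q+2)r+1\big)-1 .
\end{equation}
Fix an injection $\tau\colon\{0,1\}^t\to\mathcal C$.

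\subparagraph*{Registers and gates.}
The bags containing a variable form an interval. So we can greedily assign one of
$p+1$ \emph{cells} to each variable, such that variables in a common bag get
different cells. Group the cells into $m=\lceil(p+1)/t\rceil$ \emph{registers} of
$t$ bits each, padding the last one.

We describe $\psi$ by a sequence of \emph{gates}. A gate $g$ accesses at most
three registers and has a non-empty set $O_g$ of \emph{options}. An option gives
a value before and a value after $g$ for each accessed register. Scan the bags
from left to right, and do the following for each bag.
\begin{itemize}
\item For each variable that appears for the first time, append a gate on the
register of its cell. The options are all pairs of values that agree outside this
cell.
\item Then, for each clause whose variables lie in this bag and in no common
earlier bag, append a gate on the registers of their cells. The options leave the
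values unchanged, and are those whose values satisfy the clause.
\end{itemize}
A \emph{run} selects one option for each gate, such that the value of a register
after an access equals its value before the next access. Once the gate of a
variable has set its cell, the cell is not changed while the variable remains in
the bags. Every clause lies in some bag. Hence a run exists if and only if $\psi$
is satisfiable.

\subparagraph*{Palette and conflicts.}
The budget $b$ is defined below and depends only on the gates. For each color
$h$, the graph $G$ has an independent set $\Pi_h$ of $b+1$ vertices. The sets
$\Pi_h$ and $\Pi_{h'}$ are completely adjacent whenever $hh'\in E(H)$. These sets
form the \emph{palette}. A \emph{root} $v_0$ is adjacent to the whole palette.

To create an \emph{$h$-vertex} means to add a vertex adjacent to $v_0$ and to all
of $\Pi_{h'}$ for each $h'\in N(h)$. A \emph{conflict} between an $h$-vertex $v$
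and an $h'$-vertex $v'$ is built as follows. If $hh'\notin E(H)$, which includes
the case $h=h'$, add the edge $vv'$. Otherwise, choose an inclusion-maximal
clique $K$ of $H$ containing $h$ and $h'$. Add $b+1$ independent \emph{auxiliary}
vertices, each adjacent to $v$, to $v'$, and to all of $\Pi_c$ for each
$c\in K\setminus\{h,h'\}$.

\subparagraph*{Wires.}
Suppose that gates $g$ and $g'$, in this order, are consecutive accesses to some
register. For each $j\in[r]$, add an exit port belonging to $g$ and an entry port
belonging to $g'$, and make them completely adjacent. We call this pair of ports
the $j$th \emph{wire} for these accesses to the register.

An option of $g$ that leaves the value $\alpha$ in the register assigns the state
$\tau(\alpha)_j$ to the exit port. An option of $g'$ that finds the value
$\alpha'$ assigns the state $\tau(\alpha')_j$ to the entry port. In this way,
each option of a gate assigns a role to every port vertex of that gate.

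\subparagraph*{Gate gadgets.}
Fix a gate $g$. For each port vertex $v$ of $g$, create the following neighbors
of $v$: two $h$-vertices for each color $h$, called its \emph{$h$-selectors}, and
one further $h_0$-vertex, called its \emph{connector}. Let $d_g$ be the total
number of port vertices, selectors and connectors of $g$. Create $d_g$ more
$h_0$-vertices, called \emph{padding}.

For $o\in O_g$, define a set $D(o)$. For each port vertex $v$ of $g$, it
contains, depending on the role of $v$ under $o$,
\begin{itemize}
\item for a color $h$: the connector of $v$ and its $h'$-selectors for all
$h'\notin N(h)$;
\item for $\sC$: the vertex $v$ and its connector;
\item for $\sD$: the vertex $v$.
\end{itemize}
Add padding vertices to $D(o)$ until $|D(o)|=d_g$.

For each $o\in O_g$, create a set $Z_o$ of $d_g+1$ new $h_0$-vertices. Put each
vertex of $Z_o$ in conflict with each vertex of $Z_{o'}$ for all $o'\ne o$, and
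with each vertex of $D(o)$ that is not a port vertex. Let $V_g$ consist of the
port vertices, selectors, connectors, padding and sets $Z_o$ of $g$.

\subparagraph*{Budget.}
For $o\in O_g$, let
\[
S(o)=D(o)\cup\bigcup_{o'\in O_g\setminus\{o\}}Z_{o'} .
\]
Its size is $b_g=d_g+(|O_g|-1)(d_g+1)$, independently of $o$. We set
$b=1+\sum_gb_g$.

\subsection{Proof of correctness}

\begin{lemma}\label{lem:width}
The graph $G$ and a linear $k$-expression of $G$ with $k=mr+\Oh(1)$ can be
computed in polynomial time. The hidden constant depends only on $H$ and $r$.
\end{lemma}
\begin{proof}
Each set $V_g$ has constant size and carries a constant number of conflicts. So
$b$ and the size of $G$ are polynomial. Reserve one label for each set $\Pi_h$,
one for $v_0$, and one for finished vertices. Also reserve a \emph{wire label}
for each pair of a register and an index $j\in[r]$.

Build the palette and the root, and then process the gates in order. For a gate
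$g$, add the vertices one at a time. Use a temporary label for each vertex of
$V_g$, and one for the auxiliary vertices of each conflict. Joins now create all
edges among these vertices, and their edges to the palette and the root.

For each entry port of $g$, the corresponding wire label holds exactly the exit
port of the same wire. Join the vertices of the entry port to this label, and
then relabel it as finished. Finally, move each exit port of $g$ to its wire
label, and relabel all other temporary labels as finished.
\end{proof}

\begin{lemma}\label{lem:complete}
If a run exists, then $(G,b)$ is a yes-instance of \CHD.
\end{lemma}
\begin{proof}
Let $(o_g)_g$ be a run and put $S=\{v_0\}\cup\bigcup_gS(o_g)$. Then $|S|=b$. The
two ports of each wire have the same state, so they satisfy (M1) and (M2).

Apart from $v_0$ and port vertices, all vertices of $S$ are adjacent to $v_0$. A
port vertex with role $\sC$ is adjacent to its connector, which lies in $S$. If a
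wire has a vertex with role $\sD$, then by (M2) its vertices in $S$ induce a
connected complete bipartite graph that contains a vertex with role $\sC$. So
$G[S]$ is connected.

Give the color $h$ to $\Pi_h$, to the $h$-vertices outside $S$, and to the port
vertices with role $h$. Every conflict has an end in $S$, because for each option
$o$ we have $Z_o\subseteq S$ or $S(o)\subseteq S$. If a conflict has auxiliary
vertices, choose an end in $S$, say an $h$-vertex, and color them $h$. Their
neighbors outside $S$ have colors in $K\setminus\{h\}$, which are adjacent to
$h$.

A port vertex with role $h$ has its connector in $S$, and its selectors outside
$S$ have colors in $N(h)$. The edges of the wires are respected by (M1). The
edges within the palette and between the palette and the $h$-vertices are
respected by construction. So we have an $H$-coloring of $G-S$.
\end{proof}

For the converse, let $|S|\le b$, let $G[S]$ be connected, and let $\varphi$ be
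an $H$-coloring of $G-S$. Choose $\pi_h\in\Pi_h\setminus S$ for every color $h$.
The map $h\mapsto\varphi(\pi_h)$ is an endomorphism of the core $H$, and thus an
automorphism. After composing $\varphi$ with its inverse, we may assume that
$\varphi(\pi_h)=h$ for all $h$.

\begin{lemma}\label{lem:locked}
The root lies in $S$, every $h$-vertex outside $S$ has color $h$, and every
conflict has an end in $S$.
\end{lemma}
\begin{proof}
A color of $v_0$ would be adjacent to all colors, including itself, but $H$ has
no loops. An $h$-vertex $v\notin S$ satisfies $N(h)\subseteq N(\varphi(v))$, so
$\varphi(v)=h$ by Observation~\ref{obs:core}.

Suppose that both ends of a conflict lie outside $S$. If the conflict is an edge,
their colors are non-adjacent, a contradiction. Otherwise, one of its $b+1$
auxiliary vertices lies outside $S$. The color of this vertex is adjacent to all
of $K$, which contradicts the maximality of $K$.
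\end{proof}

\begin{lemma}\label{lem:tight}
There are options $o_g\in O_g$ such that $S=\{v_0\}\cup\bigcup_gS(o_g)$.
\end{lemma}
\begin{proof}
We show that $|S\cap V_g|\ge b_g$ for each gate $g$, with equality only if
$S\cap V_g=S(o)$ for some $o\in O_g$. The lemma follows, since the sets $V_g$ are
disjoint, $v_0\in S$, and $|S|\le1+\sum_gb_g$.

If $Z_o\subseteq S$ for all $o\in O_g$, then
$|S\cap V_g|\ge|O_g|(d_g+1)=b_g+1$. Otherwise, choose $o$ with
$Z_o\not\subseteq S$. By the conflicts, $S$ contains all vertices of $S(o)$ that
are not port vertices. Let $v\in S(o)$ be a port vertex. None of its selectors
lies in $S(o)$. If $v\notin S$, then both its $\varphi(v)$-selectors lie in $S$,
by Lemma~\ref{lem:locked} and since $H$ has no loops. So each vertex of
$S(o)\setminus S$ accounts for two vertices of $(S\cap V_g)\setminus S(o)$, and
these pairs are disjoint. Hence $|S\cap V_g|\ge b_g+|S(o)\setminus S|$, which
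proves the claim.
\end{proof}

\begin{lemma}\label{lem:sound}
The options $(o_g)_g$ of Lemma~\ref{lem:tight} form a run.
\end{lemma}
\begin{proof}
Consider the states and roles assigned by these options. A port vertex $v$ with
role $h$ lies outside $S$, and so do its $h'$-selectors for $h'\in N(h)$. Hence
$N(h)\subseteq N(\varphi(v))$, and $\varphi(v)=h$ by Observation~\ref{obs:core}.
Since the two ports of a wire are completely adjacent, their states satisfy (M1).

A port vertex with role $\sD$ lies in $S$, while its selectors and connector do
not. All its neighbors in $S$ therefore lie in the opposite port of its wire. It
must have a path to $v_0$ in $G[S]$. So the opposite port meets $S$, and the wire
contains a vertex with role $\sC$. This is (M2).

Now take two consecutive accesses to a register. Let $\alpha$ be the value after
the first and $\alpha'$ the value before the second. We have shown that
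$\tau(\alpha)_j$ matches $\tau(\alpha')_j$ for all $j\in[r]$. Both sequences have
the same sum of ranks, so they are equal by Lemma~\ref{lem:tri}. As $\tau$ is
injective, $\alpha=\alpha'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that \CHD{} can be solved in time $\ostar((B-\varepsilon)^k)$, where we
may assume $\varepsilon<1$. By~\eqref{eq:t} and $|\mathcal C|\le B^r$, the ratio
$t/r$ tends to $\log_2B$ as $r$ grows. Fix $r$ such that $t\ge1$ and
$(B-\varepsilon)^{r/t}<2$.

By Lemmas~\ref{lem:complete} and~\ref{lem:sound}, the formula $\psi$ is
satisfiable exactly if $(G,b)$ is a yes-instance. By Lemma~\ref{lem:width}, we
can construct $G$ together with a linear $k$-expression, where
$k=mr+\Oh(1)=pr/t+\Oh(1)$. So we can decide $\psi$ in time
$\ostar\big(((B-\varepsilon)^{r/t})^p\big)$, contradicting pw-SETH.
\end{proof}

\section{Conclusion}\label{sec:end}

Under pw-SETH, the optimal base for \CHD{} is $3\nu(H^*)$ for every loopless
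target, and it is the same from linear clique-width to multi-clique-width. For
\COCT{}, this extends the $\ostar(12^k)$ algorithm of Bojikian and Kratsch to a
parameter that can be exponentially smaller, and makes its optimality independent
of SETH.

The main question we leave open is whether the base $12$ can be reached
deterministically. Our deterministic algorithm prevents cancellation by squaring
determinants, which raises the cost of connectivity from $3$ to $5$ per label.
The same gap is open for \ST{} parameterized by pathwidth. We also do not know
whether a refutation of pw-SETH would give a base below $12$, because our
algorithms rely on cancellation and are not plain reachability computations.
Finally, with lists a target cannot be replaced by its core, and we do not claim
that $3\nu(H)$ is optimal for \CLHD{} when $H$ is not a core.

\end{document}
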